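\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}

\def\Z{{\bf Z}}
\def\C{{\bf C}}
\def\R{{\bf R}}
\def\Q{{\bf Q}}
\def\P{{\bf P}}
\def\cO{\mathscr{O}}
\def\cF{\mathscr{F}}
\def\eps{\varepsilon}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\pr}{pr}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{ques}[lemm]{Question}

\theoremstyle{definition}
\newtheorem{exam}[lemm]{Example}

\begin{document}
\title{Chern classes which are not pseudo-effective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the second Chern class of a projective hyperk\"ahler manifold of $K3^{[n]}$-type, with $n\ge2$, is never a limit of effective cycle classes. For the variety of lines on a cubic fourfold, this answers a question of Ottem. The same holds for every nonzero class of intermediate degree in the ring generated by the Chern classes. We also exhibit a Calabi--Yau fourfold whose second Chern class is not pseudo-effective.
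\end{abstract}

\maketitle

\section{Introduction and questions}

Let $X$ be a smooth complex projective variety. A class in $H^{2p}(X,\R)$ is {\em pseudo-effective} if it is a limit of nonnegative combinations of classes of subvarieties of codimension $p$. When $K_X$ is nef, Miyaoka proved in \cite{miy} the inequality
$$c_2(X)\cdot H_1\cdots H_{\dim(X)-2}\ge0$$
for all ample divisors $H_i$. In dimension at most $3$, it says that $c_2(X)$ is pseudo-effective. In higher dimensions, it is a priori weaker, although it often goes by the same name.

\begin{ques}\label{q1}
Let $X$ be a smooth projective variety whose canonical bundle is nef, or even trivial. Is $c_2(X)$ pseudo-effective?
\end{ques}

This has been studied for hyperk\"ahler fourfolds. On a generalized Kummer fourfold, $3c_2(X)$ is the class of a sum of $81$ surfaces (\cite[Proposition 5.1]{ht}). On the variety of lines of a very general cubic fourfold, Ottem showed that $c_2(X)$ is in the interior of the nef cone but not in the interior of the pseudo-effective cone. He left the following open (\cite[\S2.3]{ott}).

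\begin{ques}[Ottem]\label{q2}
Let $X$ be the variety of lines on a very general cubic fourfold. Is $c_2(X)$ pseudo-effective? Does it become effective for some special smooth cubic?
\end{ques}

We answer these questions negatively. Let $X$ be a hyperk\"ahler manifold (compact and irreducible, but not necessarily projective) of dimension $2n$, with Beauville--Bogomolov form $q$. We say that $\gamma\in H^{4n-4k}(X,\R)$ is a {\em Fujiki class} if there is a constant $c$ such that
\begin{equation}\label{fujiki}
\gamma\cdot a^{2k}=c\,q(a)^k\qquad\text{for all }a\in H^2(X,\R).
\end{equation}
By a theorem of Fujiki (\cite[Corollary 23.17]{ghj}), this holds whenever $\gamma$ remains of type $(2n-2k,2n-2k)$ on all small deformations of $X$, and in particular when $\gamma$ is a polynomial in the Chern classes. Recall also that $X$ is {\em of $K3^{[n]}$-type} if it is a deformation of the Hilbert scheme of $n$ points on a K3 surface.

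\begin{theo}\label{main}
Let $X$ be a hyperk\"ahler manifold of $K3^{[n]}$-type and let $0<k<n$. No nonzero Fujiki class in $H^{4n-4k}(X,\R)$ is the class of a closed strongly positive current.
\end{theo}

Pseudo-effective classes are classes of such currents. Since $c_2(X)$ is nonzero and the odd Chern classes of $X$ are torsion, we obtain the following.

\begin{coro}\label{cormain}
Let $X$ be a projective manifold of $K3^{[n]}$-type, with $n\ge2$. Then $c_2(X)$ is not pseudo-effective. More generally, for $0<p<2n$, no nonzero class in $H^{2p}(X,\R)$ which is a polynomial in the Chern classes of $X$ is pseudo-effective.
\end{coro}

The variety of lines on any smooth cubic fourfold is of $K3^{[2]}$-type (\cite{bd}), so this settles both parts of Question \ref{q2}.

The closest earlier result is Verbitsky's theorem that a general manifold of $K3^{[n]}$-type has no proper subvarieties of positive dimension (\cite{v3}). Together with his work on twistor families, it excludes {\em effective} cycles with a Fujiki class. It does not exclude limits, because the approximating cycles have no reason to satisfy (\ref{fujiki}), nor to deform with $X$. Our task is to produce a subvariety from a current.

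After some preliminaries in section \ref{scur}, we show in section \ref{sred} that it is enough to do this on one Hilbert scheme $S^{[n]}$ of our choice. We take for $S$ a K3 surface with infinitely many elliptic fibrations. Each of them imposes a linear condition on the tangent planes of the current, and these conditions are analyzed in section \ref{sweb}. In section \ref{shk}, we deduce that the support of the current contains a totally geodesic leaf, and that this leaf is algebraic.

The same fibrations give, in section \ref{scy}, a counterexample to Question \ref{q1} with no holomorphic $2$-forms.

\begin{theo}\label{maincy}
There is a simply connected smooth projective fourfold $X$, with $K_X$ trivial and $H^{2,0}(X)=0$, such that $c_2(X)$ is not pseudo-effective.
\end{theo}

Taking products, we find that {\em Question \ref{q1} has a negative answer in every dimension $\ge4$} (Corollary \ref{corprod}). We have no counterexample of general type.

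These statements are equally valid for cycles modulo numerical equivalence, which agrees with homological equivalence in codimension $2$ (\cite{lie}) and on projective manifolds of $K3^{[n]}$-type (\cite{cm}).

\section{Positive currents}\label{scur}

Let $M$ be a complex manifold with a Hermitian metric and let $\Gr_d(M)\to M$ be the bundle of complex $d$-planes tangent to $M$, with $d>0$. For a $2d$-form $\eta$ and $P\in\Gr_d(M)$, write $\eta\vert_P=\langle\eta,P\rangle\,{\rm vol}_P$. A positive Radon measure $\mu$ on $\Gr_d(M)$ defines a current
$$T(\eta)=\int\langle\eta,P\rangle\,d\mu(P).$$
The currents so obtained are the strongly positive currents of bidimension $(d,d)$ (see \cite{hk}). We call them {\em positive $d$-currents,} and we regard $\mu$ as part of the data. The {\em planes of $T$} are the elements of the support of $\mu$. The words ``null'' and ``almost every'' refer to $\mu$, a subset of $M$ being identified with its inverse image in $\Gr_d(M)$. A change of metric multiplies $\mu$ by a positive continuous function, so it does not affect these notions.

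If $M$ is projective, every pseudo-effective class is the class of a closed positive current. Indeed, effective cycles whose classes converge define measures of bounded mass, and we may take a weak limit.

We will use the Skoda--El Mir theorem (\cite[Chapter III, \S2]{dem}): if $Z\subset M$ is a closed analytic subset and $T$ is a positive current on $M$ which is closed on $M\setminus Z$, then ${\bf 1}_{M\setminus Z}T$ is closed on $M$. In particular, if $T$ is closed, so is ${\bf 1}_ZT$.

We say that $T$ is {\em generic on} an irreducible subvariety $Z$ if it is supported on $Z$ and every proper subvariety of $Z$ is null.

\begin{lemm}\label{lgen}
A closed positive $d$-current $T$ on a projective manifold is a countable sum of closed positive currents $T_Z$, where $T_Z$ is generic on an irreducible subvariety $Z$ and its measure is the restriction of that of $T$ to a Borel set. Almost every plane of $T_Z$ is tangent to $Z$ at a smooth point.
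\end{lemm}

\begin{proof}
Suppose that all subvarieties of dimension $<j$ are null. Two distinct irreducible subvarieties of dimension $j$ then meet in a null set, so only countably many of them are not null. We subtract from $T$ the corresponding closed currents ${\bf 1}_ZT$ and proceed with $j+1$.

If $u$ is a local holomorphic function vanishing on $Z$, we have $uT_Z=0$, hence $du\wedge T_Z=0$. Let $\omega$ be the form of the metric. The form $\sqrt{-1}\,du\wedge d\overline u\wedge\omega^{d-1}$ is nonnegative on every plane and vanishes on $P$ only if $du\vert_P=0$. This gives the last assertion.
\end{proof}

In particular, $T_Z$ defines a closed positive current on the manifold $Z_{\rm reg}$.

The next lemma turns the vanishing of an intersection number into a condition on planes. This technique is used in \cite[\S4]{djv} for currents of bidimension $(1,1)$ whose pushforward vanishes.

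\begin{lemm}\label{lrank}
Let $\phi:M\to B$ be a holomorphic map between compact manifolds with K\"ahler forms $\omega$ and $\omega_B$, and let $T$ be a closed positive $d$-current on $M$. If $1\le r\le d$ and $[T]\cdot\phi^*[\omega_B]^r\cdot[\omega]^{d-r}=0$, then $d\phi$ has rank $<r$ on almost every plane of $T$.
\end{lemm}

\begin{proof}
The number $\langle\phi^*\omega_B^r\wedge\omega^{d-r},P\rangle$ is a positive multiple of the $r$-th elementary symmetric function of the eigenvalues of $\phi^*\omega_B\vert_P$ with respect to $\omega\vert_P$. It is nonnegative, and it vanishes exactly when $d\phi\vert_P$ has rank $<r$.
\end{proof}

\section{Reduction to one Hilbert scheme}\label{sred}

Let $X$ be a hyperk\"ahler manifold, with complex structure $I$ and symplectic form $\sigma_X$. By Yau's theorem, each K\"ahler class contains the form $\omega_I$ of a Ricci-flat metric $g$. This metric has a sphere of parallel complex structures $L=aI+bJ+cK$, with K\"ahler forms $\omega_L$, and $\sigma_X$ is proportional to $\omega_J+\sqrt{-1}\,\omega_K$ (\cite{bea}). The complex manifolds $X_L$ so defined form the {\em twistor family} of the K\"ahler class. They have the same underlying differentiable manifold and the same form $q$, and $q(\omega_L)$ does not depend on $L$.

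A plane $P$ is {\em quaternionic} for $g$ if it is stable under $I$ and $J$. Its orthogonals for $g$ and for $\sigma_X$ then coincide; in particular, $\sigma_X\vert_P$ is nondegenerate. We say that $P$ is {\em absolutely quaternionic} if it is quaternionic for the metrics attached to all K\"ahler classes of $X$.

The following proposition adapts to currents Verbitsky's use of Wirtinger's inequality for subvarieties (\cite{v1}).

\begin{prop}\label{pquat}
Let $T$ be a closed positive $2k$-current on $X$. The class of $T$ is a Fujiki class if and only if all the planes of $T$ are absolutely quaternionic. In that case, $T$ is a positive current on every member of every twistor family of $X$.
\end{prop}

\begin{proof}
Fix a K\"ahler class. Wirtinger's inequality says that $\langle\omega_L^{2k},P\rangle\le(2k)!$ for every oriented real $4k$-plane $P$, with equality if and only if $P$ is stable under $L$ and has the orientation defined by $L$.

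If $[T]$ is a Fujiki class, then $T(\omega_J^{2k})=T(\omega_I^{2k})$, so almost every plane is stable under $J$. This is a closed condition, hence it holds for all the planes of $T$.

Assume conversely that the planes of $T$ are absolutely quaternionic. Since the sphere is connected, all the $L$ define the same orientation on a quaternionic plane. Thus $T$ is positive on $X_L$, with the same measure, and $T(\omega_L^{2k})$ does not depend on $L$. It follows that (\ref{fujiki}) holds on the span of $\omega_I,\omega_J,\omega_K$. The constant $c$ is independent of the K\"ahler class, because this span always contains the real part of $\sigma_X$. As the K\"ahler class varies, these spans cover a nonempty open subset of $H^2(X,\R)$, so (\ref{fujiki}) holds everywhere.
\end{proof}

We need two theorems of Verbitsky, proved in \cite[\S3]{v2} and \cite{v3} respectively.

\begin{theo}[Verbitsky]\label{tver}
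{\rm(a)} Any two deformation equivalent hyperk\"ahler manifolds are the ends of a finite sequence of manifolds in which any two consecutive terms are isomorphic to members of one twistor family.

{\rm(b)} For each $n\ge2$, there is a manifold of $K3^{[n]}$-type whose proper closed analytic subsets are all finite.
\end{theo}

\begin{coro}\label{cred}
Let $0<k<n$ and let $X_0$ be a manifold of $K3^{[n]}$-type.

{\rm(a)} If some manifold of $K3^{[n]}$-type carries a nonzero closed positive $2k$-current with a Fujiki class, so does $X_0$.

{\rm(b)} No irreducible subvariety of $X_0$ of dimension $2k$ has a Fujiki class.
\end{coro}

\begin{proof}
Assertion (a) follows from Proposition \ref{pquat} and Theorem \ref{tver}(a).

Let $Y\subset X_0$ be an irreducible subvariety of dimension $2k$ with a Fujiki class. On any member of a twistor family of $X_0$, the current of integration over $Y$ is closed and positive, and $Y_{\rm reg}$ is a complex submanifold. By Siu's theorem, the set where the Lelong number of this current is $\ge1$ is closed and analytic. It contains $Y_{\rm reg}$ and is contained in $Y$, so it equals $Y$. Thus $Y$ is an irreducible subvariety for the new complex structure as well, with the same dimension and class. By Theorem \ref{tver}(a), every manifold of $K3^{[n]}$-type then contains a subvariety of dimension $2k$, contrary to Theorem \ref{tver}(b).
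\end{proof}

\section{K3 surfaces with many elliptic fibrations}\label{sweb}

In this section, $S$ is a {\em projective K3 surface such that $\NS(S)$ has rank $\ge3$, contains a nonzero isotropic class, and contains no class of square $-2$.}

We recall some consequences of these assumptions (see \cite[Chapters 2, 8, 11, and 15]{huy}). The nef cone of $S$ is the closure of the positive cone. Each primitive isotropic nef class is the class, also denoted by $f$, of a fiber of an elliptic fibration $f:S\to\P^1$. Let $\cF$ be the countable set of these fibrations. Their fibers are reduced and irreducible, so each $f\in\cF$ has finitely many critical points.

By the Torelli theorem, the homomorphism $\Aut(S)\to O(\NS(S))$ has a finite kernel, which we call $G_0$, and its image has finite index. By Borel's density theorem, {\em $\Aut(S)$ acts irreducibly on $\NS(S)_\Q$.} In particular, there is no nonzero invariant class. Hence every curve and every element of $\cF$ has an infinite orbit.

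\begin{exam}\label{ex1}
There is a K3 surface $S$ with $\NS(S)=\langle4\rangle\oplus\langle-4\rangle\oplus\langle-4\rangle$ (\cite[Corollary 2.9]{mor}), and it satisfies our assumptions. Its transcendental lattice has odd rank, so an element of $G_0$ acts on it by $\pm1$ (\cite[Chapter 3, \S3]{huy}). The sign is $+$, because the action on the discriminant group $(\Z/4\Z)^3$ is trivial. Thus $G_0=\{1\}$.
\end{exam}

\begin{exam}\label{ex2}
Let $S$ be the universal cover of a very general Enriques surface, with covering involution $\iota$. Then $\NS(S)=U(2)\oplus E_8(-2)$ satisfies our assumptions. The only Hodge isometries of the transcendental lattice are $\pm1$, so $G_0=\{1,\iota\}$.
\end{exam}

For distinct $f,f'\in\cF$, the map $(f,f'):S\to\P^1\times\P^1$ is generically finite. Outside a proper closed subset $D_{ff'}$ of $S$, the kernels $\Ker(df_x)$ and $\Ker(df'_x)$ are therefore distinct lines in $T_xS$. Four distinct fibrations define in this way a rational function on $S$, the cross-ratio of their four lines.

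\begin{prop}\label{pfield}
Let $R\subset\C(S)$ be the field generated over $\C$ by these cross-ratios. The extension $\C(S)/R$ is finite and Galois, and its group is contained in $G_0$.
\end{prop}

\begin{proof}
The field $R$ is stable under $\Aut(S)$. Suppose first that $R=\C$. Fix distinct $f_0,f_1,f_\infty\in\cF$. Choose rational $1$-forms $\eta_0$ and $\eta_\infty$ such that $\eta_0$, $\eta_0+\eta_\infty$, and $\eta_\infty$ define the foliations given by these three fibrations. Since the cross-ratios are constant, the foliation given by any $f\ne f_\infty$ is defined by $\eta_0+t\eta_\infty$ for some $t\in\C$. Let $D$ be a divisor such that $\eta_0$ and $\eta_\infty$ are sections of $\Omega_S(D)$. The map $df:\cO_S(-2f)\to\Omega_S$ vanishes at only finitely many points, so $\eta_0+t\eta_\infty$ comes from a nonzero section of $\cO_S(D-2f)$. The degree of $f$ is then bounded, which is absurd since $\cF$ is infinite.

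If $R$ had transcendence degree $1$, it would define an $\Aut(S)$-equivariant dominant rational map from $S$ to a smooth projective curve. The pullback of a point would give a nonzero invariant class.

The extension $\C(S)/R$ is therefore finite. Every automorphism of $S$ extends to its Galois closure $R'$. The finite set of curves of $S$ over which the normalization of $S$ in $R'$ is ramified is thus invariant, hence empty. By purity of the branch locus, this normalization is \'etale over $S$, so $R'=\C(S)$.

The Galois group is a finite group of birational, hence biregular, automorphisms of $S$, and it is normalized by $\Aut(S)$. Its fixed subspace in $\NS(S)_\Q$ contains an ample class and is stable under $\Aut(S)$, so it is the whole space.
\end{proof}

Let $x,y\in S$. We call a $2$-plane $P\subset T_xS\oplus T_yS$ {\em special} if
$$P\cap\bigl(\Ker(df_x)\oplus\Ker(df_y)\bigr)\ne0\qquad\text{for all }f\in\cF.$$

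\begin{prop}\label{pspecial}
Let $Z\subset S\times S$ be an irreducible subvariety. The following statements hold for $(x,y)$ outside a proper closed subset of $Z$.

{\rm(a)} If both projections are nonconstant on $Z$, a special plane at $(x,y)$ is $T_xS\oplus0$, or $0\oplus T_yS$, or the graph of an isomorphism.

{\rm(b)} If $Z$ dominates both factors and is not the graph of an element of $G_0$, no special plane at $(x,y)$ is the graph of an isomorphism.
\end{prop}

\begin{proof}
(a) Take three distinct fibrations $f_1,f_2,f_3$ and let $D$ be the union of the $D_{f_if_j}$. For an irreducible curve $C$, the automorphisms $h$ with $h(C)\subset D$ form finitely many cosets of the stabilizer of $C$, which has infinite index. By B.~H.~Neumann's lemma, a group is not a finite union of cosets of subgroups of infinite index. After composing the $f_i$ with a suitable automorphism, we may therefore assume that $D$ contains neither $\pr_1(Z)$ nor $\pr_2(Z)$. At a general point of $Z$, the three lines $\ell_i=\Ker(df_{i,x})$ are then distinct, and so are the three lines $\ell'_i=\Ker(df_{i,y})$.

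Suppose that a special plane $P$ is of none of the three kinds listed. It meets one factor, say $T_xS$, in a line $\ell$, and its projection to $T_yS$ is a line $\ell'$. Let $(w,w')$ be a nonzero vector of $P\cap(\ell_i\oplus\ell'_i)$. If $w'=0$, then $\ell_i=\ell$; otherwise, $\ell'_i=\ell'$. One of these alternatives occurs for two values of $i$, a contradiction.

(b) If the two embeddings $\pr_1^*,\pr_2^*:\C(S)\to\C(Z)$ agreed on $R$, they would differ by an element of the Galois group in Proposition \ref{pfield}, and $Z$ would be its graph. There are therefore four fibrations whose lines have different cross-ratios at $x$ and at $y$, for $(x,y)$ general in $Z$. An isomorphism with special graph would map the four lines at $x$ to the four lines at $y$.
\end{proof}

\section{The hyperk\"ahler case}\label{shk}

In view of Corollary \ref{cred}, the next result proves Theorem \ref{main}.

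\begin{theo}\label{thilb}
Let $S$ be as in Example \ref{ex1}, let $X=S^{[n]}$, and let $k>0$. If $X$ carries a nonzero closed positive $2k$-current $T$ with a Fujiki class, it contains an irreducible subvariety of dimension $2k$ with a Fujiki class.
\end{theo}

\begin{proof}
By Proposition \ref{pquat}, the summands of $T$ given by Lemma \ref{lgen} also have Fujiki classes. We may thus assume that $T$ is generic on an irreducible subvariety $Z\subset X$. We fix a K\"ahler class on $X$ and let $g$ be its Ricci-flat metric.

Let $\pi:X\to S^{(n)}$ be the Hilbert--Chow morphism and let $\alpha_1,\dots,\alpha_m$ be the multiplicities of the cycle $\pi(z)$, for $z$ general in $Z$. By ordering the points of this cycle, we obtain a smooth irreducible variety $Z'$, an \'etale morphism $u:Z'\to Z_{\rm reg}$, and a morphism
$$v=(x_1,\dots,x_m):Z'\to S^m$$
such that the $x_i$ are everywhere distinct and $\pi\circ u=\sum_i\alpha_ix_i$. After shrinking $Z'$, we may assume that $v$ is a submersion onto a smooth locally closed subvariety $V$ of $S^m$. The pullback $T'$ of $T$ is a nonzero closed positive current on $Z'$, for which every proper subvariety is null. We identify tangent spaces by means of $du$.

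Let $\sigma$ be a symplectic form on $S$ and set $\sigma_\alpha:=\sum_i\alpha_i\pr_i^*\sigma$. With the usual normalization, $[\sigma_X]$ is the pullback by $\pi$ of the class on $S^{(n)}$ which gives $\sum_i\pr_i^*[\sigma]$ on $S^n$. We then have
\begin{equation}\label{sigma}
u^*\sigma_X=v^*\sigma_\alpha,
\end{equation}
because, on a smooth projective compactification of $Z'$ to which $u$ and $v$ extend, both sides are holomorphic forms with the same class. Every plane $P$ of $T'$ is quaternionic, so $\sigma_X\vert_P$ is nondegenerate. By (\ref{sigma}), $dv$ is injective on $P$ and $\sigma_\alpha$ is nondegenerate on $Q:=dv(P)$.

\begin{lemm}\label{lcoord}
For almost every plane $P$ of $T'$, there is a subset $A$ of $\{1,\dots,m\}$ with $k$ elements such that $Q$ is equal to $Q_A:=\bigoplus_{i\in A}T_{x_i}S$.
\end{lemm}

\begin{proof}
Each $f\in\cF$ induces a morphism $\phi_f:X\to(\P^1)^{(n)}=\P^n$. The pullback $l$ of the hyperplane class satisfies $l^{2n}=0$, hence $q(l)=0$. If $\omega$ is a K\"ahler class, (\ref{fujiki}) shows that $[T]\cdot(tl+\omega)^{2k}$ has degree $\le k$ in $t$, so that
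$$[T]\cdot l^{k+1}\cdot\omega^{k-1}=0.$$
By Lemma \ref{lrank}, $d\phi_f$ has rank $\le k$ on almost every $P$.

Let $F:=f\times\dots\times f:S^m\to(\P^1)^m$. The map $\phi_f\circ u$ is the composition of $F\circ v$ with the finite map $(t_i)\mapsto\sum_i\alpha_it_i$ from $(\P^1)^m$ to $\P^n$. The restriction of this finite map to the closure of $F(V)$ is an immersion on a dense open subset. Hence $dF$ has rank $\le k$ on almost every $Q$.

Let $A_0$ be the set of indices $i$ for which $x_i$ is nonconstant. The space $Q$ is contained in the symplectic space $W:=\bigoplus_{i\in A_0}T_{x_i}S$. Almost everywhere, no $x_i$ with $i\in A_0$ is a critical point of $f$, so
$$\Lambda_f:=\bigoplus_{i\in A_0}\Ker(df_{x_i})$$
is Lagrangian in $W$. We have shown $\dim(Q\cap\Lambda_f)\ge k$, and equality holds because $Q$ is symplectic of dimension $2k$. Taking orthogonals in $W$, we see that $Q^\perp\cap\Lambda_f=(Q+\Lambda_f)^\perp$ has dimension $|A_0|-k$. Therefore
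$$\Lambda_f=(Q\cap\Lambda_f)\oplus(Q^\perp\cap\Lambda_f),$$
and the projector $e$ of $W$ with image $Q$ and kernel $Q^\perp$ preserves $\Lambda_f$. Since $\cF$ is countable, this holds almost everywhere for all $f$ at once.

Write $e$ in blocks $e_{ij}:T_{x_j}S\to T_{x_i}S$, for $i,j\in A_0$. Each $e_{ij}$ maps $\Ker(df_{x_j})$ into $\Ker(df_{x_i})$ for all $f$, so its graph is special. Apply Proposition \ref{pspecial}(a) to the closure $Z_{ij}$ of the image of $(x_j,x_i):Z'\to S\times S$. We find that $e_{ij}$ is almost everywhere zero or invertible.

Suppose that $e_{ij}$ is invertible on a set which is not null, with $i\ne j$. Since $e$ is self-adjoint for $\sigma_\alpha$, the block $e_{ji}$ is invertible there too. Then $Q$ projects onto $T_{x_i}S$ and onto $T_{x_j}S$, so $Z_{ij}$ dominates both factors. It is not the diagonal and $G_0$ is trivial, so this contradicts Proposition \ref{pspecial}(b).

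Thus $e$ is almost everywhere block diagonal. Its blocks are idempotent and are zero or invertible, hence each of them is $0$ or the identity.
\end{proof}

We say that $P$ is {\em of type $A$} if $dv(P)=Q_A$, and we fix a subset $A$ with $k$ elements such that the set of planes of type $A$ is not null. The condition $Q_A\subset T_xV$ is Zariski closed, so it holds at every point $x$ of $V$. Let $P_A\subset TZ'$ be the lift of $Q_A$ which is $g$-orthogonal to $\Ker(dv)$. It is a smooth field of complex $2k$-planes.

By (\ref{sigma}), $\Ker(dv)$ is $\sigma_X$-orthogonal to every plane of $T'$. As these planes are quaternionic, it is also $g$-orthogonal to them. Hence {\em the only possible plane of $T'$ of type $A$ at a point $z$ is $P_A(z)$.} We now find a leaf of $P_A$, by an argument familiar from the theory of foliation cycles (\cite{sul}).

\begin{lemm}\label{lleaf}
There is a germ of complex submanifold $Y_0\subset Z'$ such that, for all $z\in Y_0$, the space $T_zY_0$ is equal to $P_A(z)$ and is a plane of $T'$.
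\end{lemm}

\begin{proof}
Restrict the measure of $T'$ to the planes of type $A$, push it down to $Z'$, and let $\Sigma$ be the support of the resulting measure. Since $P_A$ is continuous, $P_A(z)$ is a plane of $T'$ for all $z\in\Sigma$. We work near a point $z_0$ of $\Sigma$.

For each $i\in A$, choose four oriented real coordinates on $S$ near $x_i(z_0)$. This gives functions $t_1,\dots,t_{4k}$ on $Z'$ near $z_0$. Let $\xi_1,\dots,\xi_{4k}$ be the frame of $P_A$ dual to their differentials. Set $dt:=dt_1\wedge\dots\wedge dt_{4k}$, and let $\beta_a$ and $\beta_{ab}$ be the closed forms obtained from $dt$ by omitting $dt_a$, respectively $dt_a$ and $dt_b$.

On a plane of type $A'\ne A$, we have $dx_i=0$ for some $i\in A$. Each of the forms $dt$, $\beta_a$, $\beta_{ab}$ involves at least two coordinates of $x_i$, so they all vanish on that plane. In particular, $\chi\mapsto T'(\chi\,dt)$ is a positive measure $\lambda$ with support $\Sigma$. For any test function $\chi$, we have
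$$0=T'(d(\chi\beta_a))=\pm\int\xi_a(\chi)\,d\lambda.$$
The local flow $\varphi^a$ of $\xi_a$ therefore preserves $\lambda$, hence also $\Sigma$. Next, if $\theta$ is a smooth $1$-form which vanishes on $P_A$, we have
$$0=T'(d(\chi\theta\wedge\beta_{ab}))=T'(\chi\,d\theta\wedge\beta_{ab})=\pm\int\chi\,\theta([\xi_a,\xi_b])\,d\lambda.$$
Along $\Sigma$, the bracket $[\xi_a,\xi_b]$ thus lies in $P_A$. Since it annihilates $t_1,\dots,t_{4k}$, it vanishes on $\Sigma$.

It follows that, at points of $\Sigma$, the differential of the flow $\varphi^a$ carries $\xi_b$ to $\xi_b$. The map
$$(\tau_1,\dots,\tau_{4k})\longmapsto\varphi^1_{\tau_1}\circ\dots\circ\varphi^{4k}_{\tau_{4k}}(z_0)$$
therefore takes its values in $\Sigma$ and has partial derivatives $\xi_1,\dots,\xi_{4k}$. Its image is the desired germ, which is complex because its tangent spaces are.
\end{proof}

It remains to show that this leaf is algebraic. For $j\notin A$, the function $x_j$ has a constant value $y_j$ on $Y_0$. Let $B\subset S^A$ be the set of points whose coordinates are distinct from each other and from the $y_j$. Its complement has codimension $\ge2$, so $B$ is simply connected. For $b=(b_i)\in B$, set
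$$\nu(b):=\sum_{i\in A}\alpha_ib_i+\sum_{j\notin A}\alpha_jy_j\in S^{(n)},$$
and let $\sigma_A$ be the symplectic form $\sum_{i\in A}\alpha_i\pr_i^*\sigma$ on $B$.

Call a holomorphic map $s$ from an open subset of $B$ to $X$ {\em good} if
\begin{equation}\label{good}
\pi\circ s=\nu,\qquad s^*\sigma_X=\sigma_A,
\end{equation}
and the image of $ds$ is everywhere quaternionic for $g$. A good map is an immersion. The map $(x_i)_{i\in A}:Y_0\to B$ is a local isomorphism, and its inverse composed with $u$ is a good germ $s_0$.

\begin{lemm}\label{lext}
The germ $s_0$ extends to a holomorphic map $s:B\to X$.
\end{lemm}

\begin{proof}
Fix $b^0\in B$. We show that there is $\eps>0$ such that any good germ at a point $b$ near $b^0$ extends to a good map on the ball of radius $\eps$ about $b$, in fixed local coordinates. Good germs can then be continued along all paths, and the monodromy theorem applies.

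Choose disjoint coordinate balls in $S$ about the points $b^0_i$ and $y_j$. Let $U\subset X$ be the open set of subschemes with lengths $\alpha_i$ and $\alpha_j$ in these balls. Taking barycenters in the balls indexed by $A$ gives a holomorphic map $\kappa:U\to B$, and $\kappa\circ s$ is the identity for every good germ $s$ near $b^0$.

Consider the pairs $(z,P)=(s(b),ds(T_bB))$, where $s$ is a good germ at a point $b$ of a small compact neighborhood of $b^0$. Since $\pi$ is proper, they have a compact closure $\mathscr K$ in $\Gr_{2k}(U)$. Each plane $P$ in $\mathscr K$ is quaternionic and satisfies $\sigma_X\vert_P=\kappa^*\sigma_A\vert_P$, so $d\kappa\vert_P$ is an isomorphism. Let $r$ be the injectivity radius of $g$ and set
$$D(z,P):=\exp_z\bigl(\{w\in P\mid \|w\|<r\}\bigr).$$
By the inverse function theorem and the compactness of $\mathscr K$, there is $\eps>0$ such that, for all $(z,P)\in\mathscr K$, the local inverse of $\kappa\vert_{D(z,P)}$ at $z$ is defined on the ball of radius $\eps$ about $\kappa(z)$.

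Assume now that $(z,P)$ comes from a good germ $s$. The image of $s$ is a complex submanifold for both parallel structures $I$ and $J$, so its second fundamental form $\Pi$ is bilinear for both. This gives $IJ\,\Pi(w,w')=\Pi(Iw,Jw')=JI\,\Pi(w,w')$, hence $\Pi=0$. The image of $s$ is thus totally geodesic, and it coincides with $D(z,P)$ near $z$.

The metric $g$ is real analytic (\cite{dk}), so the whole of $D(z,P)$ is totally geodesic. Its tangent planes are obtained from $P$ by parallel transport, hence are quaternionic. In particular, $D(z,P)$ is a complex submanifold. The local inverse of $\kappa\vert_{D(z,P)}$ is therefore a holomorphic extension of $s$ with quaternionic tangent planes, and it satisfies (\ref{good}) by analytic continuation.
\end{proof}

We can now conclude. Since $X$ is projective and $S^A\setminus B$ has codimension $\ge2$, Levi's extension theorem shows that $s$ is a rational map. The closure $Y$ of its image is an irreducible subvariety of dimension $2k$ which contains $u(Y_0)$.

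By Lemma \ref{lleaf} and Proposition \ref{pquat}, the tangent planes of $u(Y_0)$ are absolutely quaternionic. For each K\"ahler class, the complex structure $J$ is real analytic, so its preserving the tangent spaces of the connected manifold $Y_{\rm reg}$ can be checked on a nonempty open subset. All these tangent spaces are therefore absolutely quaternionic. By Proposition \ref{pquat} again, $[Y]$ is a Fujiki class.
\end{proof}

\section{The Calabi--Yau case}\label{scy}

Let $\overline S$ be a very general Enriques surface. The universal cover $X$ of $\overline S^{[2]}$ has degree $2$, its canonical bundle is trivial, and $H^{2,0}(X)=0$ (\cite[Theorem 3.1]{os}). Since $c_2(X)$ pushes forward to $2c_2(\overline S^{[2]})$, Theorem \ref{maincy} is a consequence of the following.

\begin{theo}\label{tenr}
The class $c_2(\overline S^{[2]})$ is not pseudo-effective.
\end{theo}

Twistor families are no longer available. We rely instead on a theorem of Nakayama (\cite{nak}; see also \cite[Theorem 1.6]{hp}): {\em for a projective K3 surface $S$, the tautological line bundle $\cO(1)$ on $\P(\Omega_S)$ is not pseudo-effective.}

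\begin{proof}
Let $S$ and $G_0=\{1,\iota\}$ be as in Example \ref{ex2}. The graphs $\Delta_h\subset S\times S$ of the two elements $h$ of $G_0$ are disjoint. Let $\rho:M\to S\times S$ be their blow-up, with exceptional divisor $E=E_1+E_\iota$. The variety $M$ is an \'etale cover of the blow-up of the diagonal of $\overline S\times\overline S$, so there is a finite flat morphism $p:M\to\overline S^{[2]}$, simply ramified along $E$. It is enough to prove that $\gamma:=p^*c_2(\overline S^{[2]})$ is not pseudo-effective.

The cokernel of $p^*\Omega_{\overline S^{[2]}}\to\Omega_M$ is $\cO_E(-E)$. That of $\rho^*\Omega_{S\times S}\to\Omega_M$ is the relative cotangent bundle of $E$, which is $\cO_E(2E)$. The Chern characters of these two subsheaves of $\Omega_M$ thus differ by $(1-e^{-E})(e^{2E}-e^{-E})=3E^2+\cdots$. Their real first Chern classes vanish, so
\begin{equation}\label{gamma}
\gamma=24\,\rho^*(o_1+o_2)-3E^2,\qquad\rho_*\gamma=24(o_1+o_2)+3[\Delta_1]+3[\Delta_\iota],
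\end{equation}
where $o_i$ is the pullback of the class of a point by $\pr_i$. For a $2$-form or a class $a$ on $S$, we write $a_i:=\rho^*\pr_i^*a$.

Assume that $\gamma$ is the class of a closed positive $2$-current $T$. We decompose it into closed currents
$$T=T^0+T_1+T_\iota,\qquad T^0:={\bf 1}_{M\setminus E}T,\quad T_h:={\bf 1}_{E_h}T,$$
and we identify $M\setminus E$ with an open subset of $S\times S$.

\begin{lemm}\label{lfactor}
Almost every plane of $T^0$ is of the form $T_xS\oplus0$ or $0\oplus T_yS$.
\end{lemm}

\begin{proof}
Let $f\in\cF$. Since $f^2=0$ and $\iota^*f=f$, formula (\ref{gamma}) gives $\gamma\cdot(f_1+f_2)^2=0$. By Lemma \ref{lrank}, the differential of $f\times f$ has a nonzero kernel on almost every plane of $T^0$. Almost every plane is therefore special.

Let $T_Z$ be a nonzero summand of $T^0$ as in Lemma \ref{lgen}, and let us still write $Z$ for its image in $S\times S$, which is contained in neither $\Delta_h$. Almost every plane of $T_Z$ is tangent to $Z$. If a projection is constant on $Z$, these planes are of the required form. Otherwise, by Proposition \ref{pspecial}(a), the only other possibility is that a set of planes which is not null consists of graphs of isomorphisms. But $Z$ then dominates both factors, and this contradicts Proposition \ref{pspecial}(b).
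\end{proof}

Let $\omega$ be a K\"ahler form on $S$. By the lemma, $T^0(\omega_1\wedge\omega_2)=0$, whereas $\gamma\cdot\omega_1\cdot\omega_2=3(\omega^2+\omega\cdot\iota^*\omega)>0$ by (\ref{gamma}). Hence $T_h\ne0$ for some $h\in G_0$, which we fix. We now compute the class of $T_h$.

Write $T^0=T'+T''$, where $T'$ has the planes $T_xS\oplus0$ and $T''$ has the planes $0\oplus T_yS$. For a test $3$-form $\eta$ on $M\setminus E$, the number $T'(d\eta)$ depends only on the component of $\eta$ of degree $3$ along the first factor, and $T''(d\eta)$ only on its component of degree $3$ along the second. Both currents are therefore closed on $M\setminus E$, hence on $M$ by the Skoda--El Mir theorem.

Let $a\in H^2(S,\R)$. Forms pulled back from the second factor vanish on the planes of $T'$, and those pulled back from the first vanish on the planes of $T''$. Since $E_h\cdot a_1=E_h\cdot(h^*a)_2$ in cohomology, we get
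$$[T']\cdot E_h\cdot a_1=[T'']\cdot E_h\cdot a_1=0.$$
The divisor $E_h$ is isomorphic to $\P(\Omega_S)$, with tautological class $\zeta=-E_h\vert_{E_h}$. As $c_1(S)=0$, we have $\zeta^2\cdot a_1=0$ on $E_h$, and (\ref{gamma}) gives $\gamma\cdot E_h\cdot a_1=0$. The two components of $E$ being disjoint, we conclude that
\begin{equation}\label{zero}
[T_h]\cdot E_h\cdot a_1=0\qquad\text{for all }a\in H^2(S,\R).
\end{equation}

By Lemma \ref{lgen}, the planes of $T_h$ are tangent to $E_h$, so $T_h$ is a closed positive current of bidegree $(1,1)$ on this threefold. Write its class as $t\zeta+b_1$, with $t\in\R$ and $b\in H^2(S,\R)$. Equation (\ref{zero}) reads $b\cdot a=0$ for all $a$, so $b=0$. We have $t\ge0$ because $T_h(\omega_1^2)\ge0$, and $t\ne0$ because $T_h\ne0$. Thus $\zeta$ is the class of a closed positive $(1,1)$-current. For a divisor class, this is equivalent to pseudo-effectivity, and we have contradicted Nakayama's theorem.
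\end{proof}

\begin{coro}\label{corprod}
In every dimension $\ge4$, there is a smooth projective variety with trivial canonical bundle whose second Chern class is not pseudo-effective.
\end{coro}

\begin{proof}
Let $X$ be as in Theorem \ref{maincy}, let $W$ be an abelian variety of dimension $w$, and let $H$ be a very ample class on $W$. The map $\gamma\mapsto\pr_{X*}(\gamma\cdot\pr_W^*H^w)$ preserves pseudo-effectivity, and it sends $c_2(X\times W)$ to a positive multiple of $c_2(X)$.
\end{proof}

\end{document}
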